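\documentclass[pra,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Exact Entanglement Classification of Arbitrary Three-Qubit Pure States via a Minimal Set of Features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many features of the density matrix are needed to assign every pure three-qubit state to its class under stochastic local operations and classical communication (SLOCC). The answer is twelve. Twelve Pauli expectation values on two of the qubits define a $3\times3$ matrix whose eigenvalues yield the three-tangle and the pairwise concurrences, and hence the class. We prove that no eleven fixed observables, local or not, can classify all pure states, whatever classifier processes them. We also treat the random states on which a neural network has been reported to reach 94\% accuracy from seven diagonal elements. For these states, six diagonal features give the correct class with probability one, and five detect genuine multipartite entanglement with probability one. With all seven, the classification remains exact under white noise of unknown strength.
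\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Which tasks a multipartite quantum state can support depends on the kind of entanglement it carries, and finding this out from few measurements is a long-standing problem~\cite{guhne}. For arbitrary mixed states there is no shortcut, since a single-copy measurement that always decides whether a state is entangled must be tomographically complete~\cite{lu,carmeli1}. Pure states allow large savings~\cite{yu}, and it then makes sense to ask for the smallest amount of data that settles a given question.

Machine learning has become a common way of looking for small data sets of this kind. Singh, Gulati, Dorai and Arvind~\cite{singh} trained artificial neural networks (ANNs) on the seven independent diagonal elements of a three-qubit density matrix. They obtained an accuracy of 99.2\% for detecting genuine multipartite entanglement (GME) and 94.0\% for identifying the entanglement class. Related work has used ANNs on NMR data~\cite{gulati}, convolutional and recurrent networks~\cite{sun}, Shapley values to discard measurements~\cite{garcia}, and cascaded support vector machines for mixed states~\cite{lajevardi}. Such studies measure the accuracy of a given model on a given dataset. They cannot show that a smaller feature set must fail.

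Under stochastic local operations and classical communication (SLOCC), the pure states of three qubits $A,B,C$ form six classes~\cite{dur}. These are the fully separable class (SEP), the biseparable classes BS1, BS2 and BS3, in which $A$, $B$ or $C$ respectively is the unentangled qubit, and the W and GHZ classes. The class can be read off from the three-tangle $\tau$ and the pairwise concurrences $C_{ij}$~\cite{wootters,ckw}. All of these follow from one two-qubit reduced state, that is, from fifteen expectation values. A compact form of this fact is due to Usha Devi \emph{et al.}~\cite{devi}, who express $\tau$ and $C_{AB}^2$ through the eigenvalues of a $4\times4$ Lorentz-covariant matrix. Fifteen is the smallest count that we know of in the literature for an unknown pure state. Schemes with fewer observables~\cite{datta,nmr} require the state to be in a canonical form in a known local basis, and multi-copy schemes~\cite{perez} use a different resource.

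In this study we have two objectives. ({\bf 1.}) For the dataset of Ref.~\cite{singh}, we replace the networks by explicit rules that use fewer features and have accuracy one. ({\bf 2.}) For arbitrary pure states, we show that twelve features are sufficient and that twelve are necessary. The lower bound is the main result. It applies to all choices of observables and all classifiers. Table~\ref{tab:summary} collects the comparisons.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{llcc}
Task & Method & Features & Accuracy\\
\hline
\multicolumn{4}{c}{Dataset of Ref.~\cite{singh}}\\
GME & ANN~\cite{singh} & 7 & 0.992\\
GME & Theorem~\ref{thm:diag} & 5 & 1\\
SLOCC & ANN~\cite{singh} & 7 & 0.940\\
SLOCC & Theorem~\ref{thm:diag} & 6 & 1\\
SLOCC, 1\% noise & ANN~\cite{singh} & 7 & 0.28--0.38\\
SLOCC, noise $p<1$ & Theorem~\ref{thm:noise} & 7 & 1\\
\hline
\multicolumn{4}{c}{Every pure state}\\
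SLOCC & Refs.~\cite{ckw,devi} & 15 & exact\\
SLOCC & Theorem~\ref{thm:twelve} & 12 & exact\\
SLOCC & Theorem~\ref{thm:lower} & $\le11$ & never exact\\
\end{tabular}
\end{ruledtabular}
\caption{Number of features and accuracy, for exactly known feature values. The ANN entries are quoted from Ref.~\cite{singh}, where the networks tested at 1\% noise were trained at 0\% or 2\% noise. The theorems are proved here.}
\label{tab:summary}
\end{table}

The paper is arranged as follows. Section~\ref{sec:ess} describes the dataset and the features (\ref{sec:data}), indistinguishable states (\ref{sec:indist}), and the properties of the hyperdeterminant that we need (\ref{sec:hyper}). Section~\ref{sec:results} treats the diagonal features (\ref{sec:diag}), the twelve-feature classifier (\ref{sec:twelve}), its minimality (\ref{sec:lower}) and noise (\ref{sec:noise}). Section~\ref{sec:concl} concludes.

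\section{Essentials of Feature-Based Classification}
\label{sec:ess}

\subsection{Dataset and Data Encoding}
\label{sec:data}

A \emph{feature} is the expectation value of a Hermitian operator that is fixed in advance. Real and imaginary parts of density matrix elements are features, and so are Pauli expectation values. A \emph{classifier} is any function of the chosen features.

The dataset of Ref.~\cite{singh} consists of the following ensembles. We take ``random'' to mean drawn independently from any distribution with a density, such as the Haar measure.

\vspace*{4pt}
\noindent{\bf Separable and biseparable states}: Tensor products of random one-qubit and two-qubit kets.

\vspace*{4pt}
\noindent{\bf GHZ states}: Random kets in $V=(\C^2)^{\otimes3}$.

\vspace*{4pt}
\noindent{\bf W states}: The states $U_A\otimes U_B\otimes U_C\ket{W}$, where $\ket W=(\ket{100}+\ket{010}+\ket{001})/\sqrt3$ and each $U_i$ is either the identity or a random unitary.

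\vspace*{4pt}
Applying further local unitaries to the first two kinds of state leaves them in this form. Each ensemble, with a fixed pattern of identities in the W case, is parametrized by a connected real-analytic manifold. Hence a polynomial in the features that is nonzero at one point of this manifold is nonzero with probability one.

The W ensemble covers only a part of the W class, since SLOCC also allows non-unitary local maps. This is one reason why the dataset needs fewer features than arbitrary states do.

\subsection{Indistinguishable States}
\label{sec:indist}

Let $\cH$ be a real space of Hermitian operators on $\C^d$ that contains $\I$. For unnormalized vectors we write $\psi\sim\phi$ if $\langle\psi|O|\psi\rangle=\langle\phi|O|\phi\rangle$ for all $O\in\cH$. Such vectors have equal norms. A feature set admits an error-free classifier exactly when, for the span of the features and $\I$, any two nonzero vectors with $\psi\sim\phi$ lie in the same class. This is a membership problem in the sense of Ref.~\cite{carmeli2}, restricted to pure states.

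We produce indistinguishable pairs by a reflection that is familiar from phase retrieval~\cite{bandeira}. Put
\begin{equation}
R_\psi=\{w:\ \langle\psi|O|w\rangle\in\R\ \text{ for all }O\in\cH\}.
\end{equation}
This is a real subspace of dimension $2d-\dim_\R(\cH\psi)$. Expanding the expectation values shows that, for $w\in R_\psi$ and $z\in\C$,
\begin{equation}
\psi+zw\sim\psi+\bar zw,\qquad z\psi+w\sim\bar z\psi+w .
\label{eq:reflect}
\end{equation}

We also use the \emph{identity principle}. A holomorphic function on a connected complex manifold vanishes identically if it vanishes on the nonempty fixed set of an antiholomorphic involution. In particular, a function $f(\psi,\phi)$ that is holomorphic in $\psi$ and antiholomorphic in $\phi$ vanishes if it vanishes for $\phi=\psi$.

For a two-qubit vector $u$, let $q(u)$ be the determinant of its $2\times2$ coefficient matrix, and let $q(u,v)$ be the symmetric bilinear form with $q(u,u)=q(u)$. The product vectors are the zeros of $q$. In the magic basis~\cite{wootters}, which is orthonormal, $q(u)=u^Tu/2$. We write $\Herm_2$ for the Hermitian $2\times2$ matrices.

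\begin{lemma}
\label{lem:product}
Let $\cK$ be a real space of Hermitian two-qubit operators. Suppose that the operators in a nonempty open subset of $\cK$ have positive determinant and map product vectors to product vectors. Then $\cK\subseteq P\otimes\Herm_2$ or $\cK\subseteq\Herm_2\otimes P$ for a fixed Hermitian $P$.
\end{lemma}

\begin{proof}
An invertible map that preserves product vectors has the form $P\otimes Q$ or $(P\otimes Q)F$, where $F$ is the swap~\cite{marcus}. If the second form is Hermitian, then $Q=\lambda P^\dagger$ with $\lambda$ real. The map is then $\lambda(P\otimes\I)F(P\otimes\I)^\dagger$, which has negative determinant. So an open subset of $\cK$ consists of tensors of rank one in $\Herm_2\otimes\Herm_2$. Having rank at most one is a polynomial condition, so it holds on all of $\cK$. A linear space of such tensors has a common factor.
\end{proof}

\begin{lemma}
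\label{lem:two}
Let $\cH\ni\I$ be a real space of Hermitian two-qubit operators with $\dim\cH\le4$. Suppose that $u\sim v$ and $q(u)=0$ imply $q(v)=0$. Then $\cH\subseteq\I\otimes\Herm_2$ or $\cH\subseteq\Herm_2\otimes\I$.
\end{lemma}

\begin{proof}
Work in the magic basis, and let $q(u)>0$ and $w\in R_u$. By Eq.~\eqref{eq:reflect}, the zero set of $q(u+zw)$ is invariant under $z\mapsto\bar z$. This polynomial has degree at most two and a positive constant term, so its coefficients are real. Thus $q$ is real on $R_u$.

It follows that $R_u$ is isotropic for the nondegenerate form $\operatorname{Im}(w^Tw')$ on $\R^8$. Since $\dim R_u\ge4$, it equals its own orthogonal complement for this form. For $O\in\cH$, the vector $\overline{Ou}$ lies in that complement by the definition of $R_u$. Hence $q(Ou)$ is real.

The holomorphic function $q(Ou)/q(u)$ does not depend on the phase of $u$. It is therefore real wherever it is defined, and so it is constant. Every $O\in\cH$ thus preserves product vectors. Lemma~\ref{lem:product}, applied near $\I$, gives the claim.
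\end{proof}

\subsection{The Hyperdeterminant}
\label{sec:hyper}

We label the amplitudes of $\psi\in V$ as
\begin{align*}
(x_0,x_1,x_2,x_3)&=(\psi_{000},\psi_{100},\psi_{010},\psi_{001}),\\
(y_0,y_1,y_2,y_3)&=(\psi_{111},\psi_{011},\psi_{101},\psi_{110}).
\end{align*}
With $h(t_1,t_2,t_3)=\sum_it_i^2-2\sum_{i<j}t_it_j$, Cayley's hyperdeterminant is
\begin{align}
\Det\psi={}&h(x_1y_1,x_2y_2,x_3y_3)+x_0^2y_0^2\nonumber\\
&-2x_0y_0(x_1y_1+x_2y_2+x_3y_3)\nonumber\\
&+4x_0y_1y_2y_3+4y_0x_1x_2x_3 .
\label{eq:det}
\end{align}
Equivalently,
\begin{equation}
\Det(u\otimes\ket0+v\otimes\ket1)=4\left[q(u,v)^2-q(u)q(v)\right].
\label{eq:disc}
\end{equation}
We use the following standard facts~\cite{dur,ckw,miyake}. The quartic $\Det$ is irreducible, and $\tau=4|\Det\psi|$ for unit vectors. The classes are the orbits of the invertible local maps $g=g_A\otimes g_B\otimes g_C$, and each such map multiplies $\Det$ by a nonzero constant. The GHZ class is the complement of the hypersurface $\cD=\{\Det=0\}$. The W class $\cW$ is a smooth, connected, Zariski-open subset of $\cD$, of dimension seven.

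Four subspaces of $\cD$ will be important:
\begin{align*}
\Pi_0&=\spn\{\ket{000},\ket{100},\ket{010},\ket{001}\},\\
\Pi_C&=\spn\{\ket{00},\ket{01}+\ket{10}\}\otimes\C^2,
\end{align*}
and the spaces $\Pi_A$, $\Pi_B$ obtained from $\Pi_C$ by permuting the qubits.

\begin{lemma}
\label{lem:det}
\emph{(a)} A linear subspace of $\cD$ that contains $g\ket W$ has dimension at most four. If its dimension is four, it is one of $g\Pi_0$, $g\Pi_A$, $g\Pi_B$, $g\Pi_C$.

\emph{(b)} For $\phi\ne0$, the coefficient of $z^2$ in $\Det(\psi+z\phi)$ is a nonzero quadratic form in $\psi$.

\emph{(c)} $\Det$ is not the determinant of a $4\times4$ matrix of linear forms.
\end{lemma}

\begin{proof}
(a) We may take $g=\I$. For $w$ in the subspace $\Pi$, the polynomial $\Det(\sqrt3\ket W+zw)$ vanishes. Its linear term gives $y_0=0$ on $\Pi$, and its quadratic term then gives $h(y_1,y_2,y_3)=0$. Since $h$ is nondegenerate, $(y_1,y_2,y_3)$ ranges over at most a line. If it is always zero, then $\Pi\subseteq\Pi_0$.

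Otherwise $y_i=\lambda\alpha_i$, where $\lambda$ is a nonzero linear form on $\Pi$ and $\alpha\neq0$ satisfies $h(\alpha)=0$. By Eq.~\eqref{eq:det}, the quadratic form
\[
h(\alpha_1x_1,\alpha_2x_2,\alpha_3x_3)+4\alpha_1\alpha_2\alpha_3\,\lambda x_0
\]
in five variables vanishes on $\Pi$. If $\alpha_1\alpha_2\alpha_3\ne0$, this form is nondegenerate and $\dim\Pi\le2$. If $\alpha_3=0$, then $\alpha_1=\alpha_2$ and the form is $\alpha_1^2(x_1-x_2)^2$, so $\Pi\subseteq\Pi_C$. The other cases are symmetric.

(b) The set of $\phi$ for which this coefficient vanishes identically is closed and invariant under invertible local maps. It is therefore invariant under all local maps. Some local map sends any nonzero $\phi$ to $\ket{000}$, for which the coefficient is $y_0^2$.

(c) Regard $\cD$ as a hypersurface in $\mathbb P^7$. We first show that every subvariety of codimension one in $\cD$ has degree divisible by four.

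On the chart $x_0=1$ we use $x_1,x_2,x_3$ and the cumulants~\cite{sturmfels}
\begin{gather*}
k_1=y_1-x_2x_3,\quad k_2=y_2-x_1x_3,\quad k_3=y_3-x_1x_2,\\
k=y_0-x_1y_1-x_2y_2-x_3y_3+2x_1x_2x_3
\end{gather*}
as coordinates. Then $\Det=k^2+4k_1k_2k_3$. Solving for $k_3$ identifies the part of $\cD$ in this chart where $k_1k_2\ne0$ with an open subset of $\C^6$. By excision~\cite[Prop.~1.8]{fulton}, every cycle of codimension one is rationally equivalent to an integer combination of the components of the complement. These components are the section $E_0=\cD\cap\{x_0=0\}$ and the closures $E_i$ of $\{k_i=k=0\}$ for $i=1,2$.

At $x_0=0$, Eq.~\eqref{eq:det} is linear in $y_0$ with coprime coefficients, so $E_0$ is irreducible of degree four. The quadric $x_0y_1=x_2x_3$ does not contain $E_0$, and it cuts $\cD$ in the cycle $2E_1$. Hence $\deg E_1=4$ by B\'ezout's theorem, and likewise $\deg E_2=4$. Rational equivalence preserves degree, which proves the divisibility.

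Now suppose that $\Det$ were such a determinant, and consider the $3\times3$ minors of the first three rows. By Laplace expansion, a common factor of these cubics would divide $\Det$, so there is none. Their zero scheme thus has the expected codimension two in $\mathbb P^7$, and its degree is $\binom42=6$ by the Porteous formula~\cite[Sec.~14.4]{fulton}. By the same expansion it lies in $\cD$. This is impossible because four does not divide six.
\end{proof}

\section{Results and Discussion}
\label{sec:results}

\subsection{Reduction of the Diagonal Features}
\label{sec:diag}

The seven independent diagonal elements of $\rho$ are linearly equivalent to the correlators
\[
f_i=\langle Z_i\rangle,\quad f_{ij}=\langle Z_iZ_j\rangle,\quad f_{ABC}=\langle Z_AZ_BZ_C\rangle .
\]
Define the covariances $c_{ij}=f_{ij}-f_if_j$ and the symmetric $3\times3$ matrix
\begin{equation}
G_{ii}=\tfrac23-6f_i^2,\qquad G_{ij}=f_{ij}+3f_if_j\quad(i\ne j).
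\end{equation}

\begin{theorem}
\label{thm:diag}
On the dataset of Sec.~\ref{sec:data}, the following rules are correct with probability one.

\emph{(a) Five features.} From $f_A$, $f_B$, $f_C$, $f_{AB}+f_{AC}$ and $f_{AB}+2f_{BC}$, form $d_1=c_{AB}+c_{AC}$ and $d_2=c_{AB}+2c_{BC}$. Report GME if and only if $d_1d_2(d_1-d_2)\ne0$.

\emph{(b) Six features.} From the $f_i$ and $f_{ij}$, report W if $\det G=0$. Otherwise report SEP if all $c_{ij}$ vanish, the biseparable class with entangled pair $ij$ if only $c_{ij}$ is nonzero, and GHZ in the remaining cases.
\end{theorem}

\begin{proof}
A covariance vanishes when its two qubits lie in different tensor factors. So $d_1$, $d_2$ or $d_1-d_2$ vanishes when $A$, $B$ or $C$ respectively is unentangled. At $\ket W$ all covariances equal $-4/9$, and the product in (a) is nonzero. The state $\ket W$ lies in the parameter manifolds of the GHZ ensemble and of every W pattern. This proves (a).

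Measuring $Z_i$ on a locally rotated $\ket W$ amounts to measuring $\bm n_i\cdot\bm\sigma$ on $\ket W$ for some unit vector $\bm n_i$. Write $\bm n_i=(\bm m_i,t_i)$ with $\bm m_i\in\R^2$. Up to permutations, the nonzero correlators of $\ket W$ are $\langle Z\rangle=\frac13$, $\langle ZZ\rangle=-\frac13$, $\langle ZZZ\rangle=-1$ and $\langle XX\rangle=\langle YY\rangle=\langle XXZ\rangle=\langle YYZ\rangle=\frac23$. Therefore
\begin{equation}
f_i=\tfrac13t_i,\qquad f_{ij}=\tfrac23\,\bm m_i\cdot\bm m_j-\tfrac13t_it_j,
\end{equation}
and
\begin{equation}
f_{ABC}=3(f_Af_{BC}+f_Bf_{AC}+f_Cf_{AB}).
\label{eq:wrel}
\end{equation}
Thus $G_{ij}=\frac23\,\bm m_i\cdot\bm m_j$ for all $i,j$. Three vectors in a plane are dependent, so $\det G=0$ throughout the W ensemble.

The parameter manifold of every other ensemble contains $\ket{{+}{+}{+}}$, where $G=\frac23\I$. So $\det G\ne0$ with probability one in those ensembles. Finally, if $i$ and $j$ belong to the same random ket, then $c_{ij}=1$ when they share the Bell state $(\ket{00}+\ket{11})/\sqrt2$. Hence $c_{ij}\ne0$ with probability one, which proves (b).
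\end{proof}

Theorem~\ref{thm:diag} accounts for the information that the networks of Ref.~\cite{singh} found in the diagonal. Every ensemble except GHZ obeys polynomial identities there. The rules may fail on sets of probability zero, and rule (b) does not recognize general members of the W class. We turn next to arbitrary states.

\subsection{SLOCC Classification via Twelve Features}
\label{sec:twelve}

We use the Bloch vector of qubit $A$ and the correlation matrix of $A$ and $B$,
\begin{equation}
a_j=\langle\sigma_j\otimes\I\otimes\I\rangle,\qquad T_{jk}=\langle\sigma_j\otimes\sigma_k\otimes\I\rangle .
\end{equation}
Qubit $C$ is never measured. Let $\nu_1\ge\nu_2\ge\nu_3$ be the eigenvalues of the real symmetric matrix
\begin{equation}
N=TT^T-\bm a\bm a^T .
\end{equation}

\begin{theorem}
\label{thm:twelve}
For every pure three-qubit state,
\begin{equation}
\begin{aligned}
\tau&=\nu_1-\nu_2, & C_{AB}^2&=\nu_2,\\
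C_{BC}^2&=\nu_2-\nu_3, & C_{AC}^2&=1-|\bm a|^2-\nu_1 .
\end{aligned}
\label{eq:formulas}
\end{equation}
The twelve features $\bm a$, $T$ therefore determine the SLOCC class.
\end{theorem}

The matrix $N$ is the spatial block of the Lorentz-covariant matrix of Ref.~\cite{devi}, and it does not involve the Bloch vector $\bm b$ of qubit $B$. What is new in Theorem~\ref{thm:twelve} is that this block retains both Lorentz eigenvalues, in known positions, and that its third eigenvalue makes $\bm b$ unnecessary. Related descriptions use the spectrum of $TT^T$~\cite{cheng} or complex three-vectors of invariants~\cite{uskov}.

\begin{proof}
Write $\psi=\ket0\otimes M_0+\ket1\otimes M_1$, where the $M_i$ are $2\times2$ coefficient matrices with rows indexed by $B$. A unitary on $A$ conjugates $N$ by a rotation and acts on the symmetric matrix $S_{ij}=q(M_i,M_j)$ by unitary congruence. By the Takagi factorization we may assume $S=\operatorname{diag}(s_1,s_2)$ with $s_1\ge s_2\ge0$. The Wootters numbers of $\rho_{BC}$ are then $2s_1$ and $2s_2$, so that~\cite{wootters,ckw}
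\begin{equation}
C_{BC}=2(s_1-s_2),\qquad\tau=16s_1s_2 .
\end{equation}

Let $\bm n$ be a unit vector with polar angles $\theta,\varphi$. Projecting $A$ on the eigenvectors of $\bm n\cdot\bm\sigma$ leaves
\begin{align*}
M_+&=\cos\tfrac\theta2\,M_0+e^{-i\varphi}\sin\tfrac\theta2\,M_1,\\
M_-&=-e^{i\varphi}\sin\tfrac\theta2\,M_0+\cos\tfrac\theta2\,M_1 .
\end{align*}
The operators $P_\pm=M_\pm M_\pm^\dagger$ on $B$ satisfy
\begin{align*}
P_++P_-&=\tfrac12(\I+\bm b\cdot\bm\sigma),\\
P_+-P_-&=\tfrac12\left[(\bm a\cdot\bm n)\I+(T^T\bm n)\cdot\bm\sigma\right].
\end{align*}
For $2\times2$ matrices, the determinants of the sum and of the difference add up to $2\det P_++2\det P_-$. Since the Frobenius norm of $S$ is invariant under unitary congruence, we obtain
\begin{align*}
1-|\bm b|^2-\bm n^TN\bm n&=8\left(|q(M_+)|^2+|q(M_-)|^2\right)\\
&=8(s_1^2+s_2^2)-16|q(M_+,M_-)|^2 .
\end{align*}
Here $q(M_+,M_-)=\frac12\sin\theta\,(s_2e^{-i\varphi}-s_1e^{i\varphi})$. Consequently
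\begin{equation}
N=\nu_3\I+\operatorname{diag}\left(4(s_1-s_2)^2,\ 4(s_1+s_2)^2,\ 0\right),
\end{equation}
with $\nu_3=1-|\bm b|^2-8(s_1^2+s_2^2)$. This gives $\nu_1-\nu_2=\tau$, $\nu_2-\nu_3=C_{BC}^2$ and $\nu_2=1-|\bm b|^2-C_{BC}^2-\tau$. The other two formulas now follow from the monogamy identities~\cite{ckw}
\begin{align*}
1-|\bm b|^2&=C_{AB}^2+C_{BC}^2+\tau,\\
1-|\bm a|^2&=C_{AB}^2+C_{AC}^2+\tau .
\end{align*}

The state is in the GHZ class if $\tau>0$. If $\tau=0$, it is W, biseparable or SEP according as three, one or none of the concurrences are nonzero~\cite{dur}. In the biseparable case the nonzero concurrence names the entangled pair.
\end{proof}

\subsection{Minimality of the Twelve Features}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
For any eleven Hermitian operators on three qubits, there are two pure states in different SLOCC classes that have the same eleven expectation values.
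\end{theorem}

Suppose the contrary, and let $\cL$ be the real span of $\I$ and the operators, so that $\dim\cL\le12$. Then $\psi\sim\phi$ implies that $\Det\psi$ and $\Det\phi$ vanish together. The proof has two parts. Steps 1--6 show that $\cL$ must act on only two of the qubits. Step 7 shows that eleven features on two qubits are too few. A subscript $\C$ denotes the complex span.

\vspace*{6pt}
\noindent{\bf Step 1: Some $\chi\in\cW$ satisfies $\cL_\C\chi=V$.}
Assume that none does. On a small ball in $\cW$ where $\dim\cL_\C\chi$ is constant, we can choose a nonzero vector $\phi(\chi)$, antiholomorphic in $\chi$, with $\langle\phi(\chi)|O|\chi\rangle=0$ for all $O\in\cL$. The features of $\chi+z\phi(\chi)$ depend only on $|z|$. The zero set of
\[
\Det(\chi+z\phi)=\sum_jp_j(\chi,\phi)z^j,\qquad\phi=\phi(\chi),
\]
is therefore invariant under rotations of $z$, so this polynomial is a monomial or zero. In particular $p_1p_2=0$ on the ball.

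By analyticity, $p_j(\chi,\phi(\chi))\equiv0$ for $j=1$ or for $j=2$. The identity principle gives $p_j(\chi,\phi(\chi'))=0$ for all $\chi,\chi'$ in the ball. Fix $\phi_0=\phi(\chi')$. The form $p_j(\cdot,\phi_0)$ has degree less than four and vanishes on an open subset of the irreducible quartic $\cD$, so it is zero. Since $2p_2(\cdot,\phi_0)$ is the derivative of $p_1(\cdot,\phi_0)$ along $\phi_0$, in both cases $p_2(\cdot,\phi_0)=0$. This contradicts Lemma~\ref{lem:det}(b).

\vspace*{6pt}
\noindent{\bf Step 2: The reflection extends to complex pairs.}
Let $r=\max_\psi\dim_\R\cL\psi$. By Step 1, $8\le r\le12$. A generic subspace $\cM\subseteq\cL$ of dimension $r$ has $\dim_\R\cM\psi=r$ for some $\psi$, and $\cM_\C\chi=V$ for some $\chi\in\cW$. Fix such a subspace.

Call a pair $(\psi,\psi')\in V\times V$ \emph{regular} if no nonzero $O\in\cM_\C$ satisfies both $O\psi=0$ and $\psi'^TO=0$. Regularity is a Zariski-open condition. Taking Hermitian parts shows that $(\psi,\bar\psi)$ is regular exactly when $\dim_\R\cM\psi=r$. Regular pairs therefore exist, and $\cM\psi=\cL\psi$ whenever $(\psi,\bar\psi)$ is regular. Over the regular pairs, the spaces
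\[
\cR(\psi,\psi')=\{(w,w'):\psi'^TOw=w'^TO\psi\ \ \forall O\in\cM\}
\]
form a holomorphic vector bundle of rank $16-r$. Each of them contains $(\psi,\psi')$ itself.

Restrict this bundle to $\Det\psi\,\Det\psi'\ne0$. Its total space is connected and carries the antiholomorphic involution
\[
(\psi,\psi',w,w')\mapsto(\bar\psi',\bar\psi,\bar w',\bar w).
\]
The fixed points are the quadruples $(\psi,\bar\psi,w,\bar w)$ with $w\in R_\psi$. Consider the monic quartics
\[
P(z)=\frac{\Det(z\psi+w)}{\Det\psi},\qquad\tilde P(z)=\frac{\Det(z\psi'+w')}{\Det\psi'} .
\]
At a fixed point their coefficients are complex conjugates, and by Eq.~\eqref{eq:reflect} the zero set of $P$ is invariant under conjugation. So the two have the same zeros, and $P$ divides $\tilde P^4$. The remainder of this division is holomorphic on the total space, and it vanishes everywhere by the identity principle. Setting $z=0$ gives
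\begin{equation}
\Det w=0\ \Longrightarrow\ \Det w'=0
\label{eq:imply}
\end{equation}
for $(w,w')\in\cR(\psi,\psi')$, whenever the pair $(\psi,\psi')$ is regular and $\Det\psi\,\Det\psi'\ne0$.

Now let $(\chi,\psi')$ be regular with $\Det\chi=0$ and $\Det\psi'\ne0$. We claim that
\begin{equation}
(w,w')\in\cR(\chi,\psi')\ \Longrightarrow\ w\in\cD .
\label{eq:inD}
\end{equation}
Approximate $(\chi,\psi',w,w')$ by points $(\psi_n,\psi_n',w_n,w_n')$ of the restricted bundle. If $\Det(\chi+zw)$ were not the zero polynomial, Hurwitz's theorem would give $z_n\to0$ with $\Det(\psi_n+z_nw_n)=0$. Then $\Det(\psi_n'+z_nw_n')=0$ by Eq.~\eqref{eq:imply}, and in the limit $\Det\psi'=0$, a contradiction. So the polynomial is zero, and in particular its coefficient $\Det w$ vanishes.

\vspace*{6pt}
\noindent{\bf Step 3: Some pair in $\cW\times V$ is regular.}
Let $\cW^\circ$ be the nonempty Zariski-open set of $\chi\in\cW$ with $\cM_\C\chi=V$. For such $\chi$, the space
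\[
\cM_\chi=\{O\in\cM_\C:O\chi=0\}
\]
has dimension $r-8\le4$. Suppose that no pair in $\cW^\circ\times V$ is regular. The variety of triples
\[
(O,\chi,\psi')\in\mathbb P(\cM_\C)\times\cW^\circ\times V,\qquad O\chi=0,\quad\psi'^TO=0,
\]
then maps onto $\cW^\circ\times V$, which has dimension $15$. Partition it according to $\kappa=\dim\ker O$. Some irreducible component $Z$ of one of the parts has dense image. Counting the choices of $\chi$, $O$ and $\psi'$ gives $15\le\dim Z\le7+3+\kappa$. Hence $\kappa\ge5$.

Let $\mathcal O$ be the closure, among the operators of corank $\kappa$, of the set of $O$ that occur in $Z$. The spaces $\ker O\times\ker O^T$ form a vector bundle over the irreducible variety $\mathcal O$. The closure $Y\subseteq V\times V$ of their union is therefore irreducible, and it contains the hypersurface $\cD\times V$.

For $O$ occurring in $Z$, the kernel meets $\cW$ and has dimension at least five. By Lemma~\ref{lem:det}(a) it is not contained in $\cD$. So $Y$ is strictly larger than $\cD\times V$, which forces $Y=V\times V$. But no pair in $Y$ is regular, a contradiction.

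\vspace*{6pt}
\noindent{\bf Step 4: $\cM_\chi$ annihilates a four-dimensional subspace.}
Call $\chi\in\cW^\circ$ \emph{good} if $(\chi,\psi')$ is regular for some $\psi'$. By Step 3, the good vectors form a nonempty Zariski-open subset of $\cW$. Fix a good $\chi=g\ket W$. For generic $\psi'$, the pair $(\chi,\psi')$ is regular and $\Det\psi'\ne0$.

Since $\cM_\C\chi=V$, for each $w$ there is at most one $w'$ with $(w,w')\in\cR(\chi,\psi')$. There is one exactly when
\begin{equation}
\psi'^TOw=0\qquad\text{for all }O\in\cM_\chi .
\label{eq:kernel}
\end{equation}
The solutions $w$ of Eq.~\eqref{eq:kernel} thus form a subspace of dimension $16-r\ge4$. It contains $\chi$, and by Eq.~\eqref{eq:inD} it lies in $\cD$. Lemma~\ref{lem:det}(a) now shows that $r=12$, so that $\cM=\cL$ and $\dim\cM_\chi=4$. It also shows that the subspace is one of $g\Pi_0$, $g\Pi_A$, $g\Pi_B$, $g\Pi_C$.

One of these four spaces, say $\Pi$, occurs for a Zariski-dense set of $\psi'$. Such a set spans $V$, and Eq.~\eqref{eq:kernel} gives
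\begin{equation}
O\,\Pi=0\qquad\text{for all }O\in\cM_\chi .
\label{eq:kill}
\end{equation}

\vspace*{6pt}
\noindent{\bf Step 5: The compression of $\cL$ to $\Pi$ has dimension at most four.}
By the compression we mean the space of Hermitian forms $\langle w|O|w'\rangle$ on $\Pi$, for $O\in\cL$. Take a basis $O_1,\dots,O_4$ of $\cM_\chi$ and a basis $w_1,\dots,w_4$ of a complement of $\Pi$. By Eq.~\eqref{eq:kill}, the pair $(\chi,\psi')$ is regular exactly when
\[
\Delta(\psi')=\det\left(\psi'^TO_iw_j\right)_{i,j=1}^4\ne0 .
\]
So $\Delta$ is a nonzero quartic form. By Lemma~\ref{lem:det}(c) it is not a multiple of $\Det$, and hence it does not vanish on all of $\cW$. Some pair in $\cW\times\cW$ is therefore regular. The identity principle then shows that $(\chi,\bar\chi)$ is regular for all $\chi$ in a dense open subset of $\cW$.

Let $\chi$ be good with $(\chi,\bar\chi)$ regular. Regularity means that $\cM_\chi\cap\cM_\chi^\dagger=0$, so $\cM_\chi+\cM_\chi^\dagger$ has dimension eight. By Eq.~\eqref{eq:kill}, all its elements compress to zero on $\Pi$. The compression of $\cL$ thus has dimension at most $12-8=4$.

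We have shown that, for a dense set of invertible local maps $g$, the compression of $\cL$ to one of $g\Pi_0$, $g\Pi_A$, $g\Pi_B$, $g\Pi_C$ has dimension at most four. Each of the four conditions is the vanishing of polynomials in the entries of $g_A,g_B,g_C$ and their conjugates. A finite union of proper real algebraic subsets is not dense, so one of the conditions holds for \emph{all} $g$.

\vspace*{6pt}
\noindent{\bf Step 6: $\cL$ acts on two qubits only.}
We use the following criterion. Suppose that
\begin{equation}
\langle\alpha\otimes v|O|\alpha^\perp\otimes v\rangle=0
\label{eq:crit}
\end{equation}
for all orthogonal states $\alpha,\alpha^\perp$ of one qubit and all product vectors $v$ of the other two. Then $\langle v|O|v\rangle$ is a one-qubit operator that is diagonal in every orthonormal basis, so it is a scalar. Product projectors span all two-qubit operators, and hence $O$ acts as the identity on that qubit. Up to a permutation of the qubits, Step 5 leaves two cases.

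\emph{Case $\Pi_0$.} We take $g$ unitary, which amounts to using $\Pi_0$ in an arbitrary local orthonormal basis. For a vector of $\Pi_0$, qubit $A$ is unentangled exactly when $x_1=0$ or $x_2=x_3=0$. The vector is fully separable exactly when at least two of $x_1,x_2,x_3$ vanish.

Let $\psi\in\Pi_0$ have all four coordinates $x_i$ nonzero. Form $R_\psi\subseteq\Pi_0$ from the compression of $\cL$, so that $\dim R_\psi\ge4$. Let $w\in R_\psi$ have coordinates $w_i$, and suppose that $w_1/x_1$ is not real. Put $z=-x_1/w_1$. Coordinate 1 vanishes for $\psi+zw$, but not for $\psi+\bar zw$. Qubit $A$ is unentangled in the first vector, and hence also in the second. So coordinates 2 and 3 of $\psi+\bar zw$ vanish, and this vector is fully separable. Those coordinates do not vanish for $\psi+zw$, which is therefore in BS1. This contradicts Eq.~\eqref{eq:reflect}.

Thus $w_i/x_i$ is real for $i=1$, and by symmetry for $i=2,3$. Since $\langle\psi|w\rangle$ is real, so is $w_0/x_0$. By dimension, $R_\psi$ consists of all vectors $\Lambda\psi$ with $\Lambda$ real and diagonal. Every compressed operator $O$ then satisfies $\langle\psi|[O,\Lambda]|\psi\rangle=0$ for a dense set of $\psi$, so it is diagonal. In particular $\langle000|O|100\rangle=0$ in every local basis. This is Eq.~\eqref{eq:crit} for qubit $A$.

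\emph{Case $\Pi_C$.} Here $g\Pi_C=\ell\otimes\C^2$, where $\ell$ is the image of $\spn\{\ket{00},\ket{01}+\ket{10}\}$ under $g_A\otimes g_B$. A vector of this space is in the W class exactly when it is entangled across $\ell\,|\,C$. By Lemma~\ref{lem:two}, the compression of $\cL$ acts trivially either on $C$ or on $\ell$. Both conditions are again real algebraic in $g$, so one of them holds for all $g$.

In the first alternative we obtain Eq.~\eqref{eq:crit} for qubit $C$, since every product vector lies in some $\ell$. In the second, we take $\ell$ to be spanned by the orthogonal vectors $\ket{\alpha\beta}$ and $\ket{\alpha^\perp\beta}+\lambda\ket{\alpha\beta^\perp}$, with $\lambda\ne0$. Then, for every state $\gamma$ of $C$,
\[
\langle\alpha\beta\gamma|O|\alpha^\perp\beta\gamma\rangle+\lambda\langle\alpha\beta\gamma|O|\alpha\beta^\perp\gamma\rangle=0 .
\]
Letting $\lambda\to0$ gives Eq.~\eqref{eq:crit} for qubit $A$.

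\vspace*{6pt}
\noindent{\bf Step 7: Eleven features on two qubits are too few.}
After relabeling, $\cL$ acts on $A$ and $B$. Let $\cK$ be its orthogonal complement in the sixteen-dimensional space of Hermitian operators on $AB$. Then $\dim\cK\ge4$, and the elements of $\cK$ are traceless.

Identify $u\otimes\ket0+v\otimes\ket1$ with the $4\times2$ matrix $U=(u,v)$. Then $U\sim U'$ exactly when $UU^\dagger-U'U'^\dagger\in\cK$. By Eq.~\eqref{eq:disc}, a matrix $U$ of rank two has $\Det U=0$ exactly when $q$ is degenerate on its column space. For fixed $u\ne0$, the zero set of $v\mapsto\Det(u,v)$ is the hyperplane $q(u,v)=0$ if $q(u)=0$. Otherwise it is a quadric cone of rank three with vertex $\C u$. In both cases it determines the line $\C u$.

We first show that every nonzero $\delta\in\cK$ is invertible. Otherwise, up to sign, $\delta$ has signature $(1,1)$ or $(2,1)$.

If $\delta=uu^\dagger-u'u'^\dagger$ with $u,u'$ independent, then $(u,v)\sim(u',v)$ for all $v$. The zero sets for $u$ and $u'$ would coincide, which is impossible.

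If the signature is $(2,1)$, write $\delta=UU^\dagger-vv^\dagger$. Then $U\sim(v,0)$, so $\Det U=0$. The group $\mathrm U(2,1)$ acts on these decompositions, and it moves the column space of $U$ through an open set of planes in the three-dimensional range of $\delta$. So $q$ is degenerate on every plane in that range, and has rank at most one there. But a nondegenerate form on $\C^4$ has rank at least two on every hyperplane.

The set $\cK\setminus\{0\}$ is connected and invariant under $\delta\mapsto-\delta$. All its elements therefore have signature $(2,2)$ and positive determinant. Fix one, and write $\delta=UU^\dagger-U'U'^\dagger$. The possible $4\times4$ matrices $\Gamma=(U,U')$ form a coset of $\mathrm U(2,2)$, which is Zariski dense in $\mathrm{GL}_4(\C)$. They satisfy $\Gamma^\dagger\delta^{-1}\Gamma=\operatorname{diag}(1,1,-1,-1)$. For $z\in\C$, the rank-two matrices $X=U+zU'$ and $X'=\bar zU+U'$ obey
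\[
XX^\dagger-X'X'^\dagger=(1-|z|^2)\,\delta,\qquad X'^\dagger\delta^{-1}X=0 .
\]
Thus $X\sim X'$, and the column spaces of $X'$ and $\delta^{-1}X$ are orthogonal complements.

In the magic basis, the orthogonal complement of a plane is the complex conjugate of its $q$-orthogonal complement. So $q$ is degenerate on a plane exactly when it is degenerate on the orthogonal complement. It follows that the two polynomials
\[
\Det(U+zU'),\qquad\Det\left(\delta^{-1}(U+zU')\right)
\]
have the same zeros. Since $\Det$ is irreducible, both have four simple zeros for $\Gamma$ in a nonempty Zariski-open set. They are therefore proportional for a Zariski-dense set of $\Gamma$, and hence for all $\Gamma$.

Comparing the constant and the leading terms shows that $\Det(\delta^{-1}U)/\Det U$ is a nonzero constant. The product vectors $u$ are those for which $\Det(u,\cdot)$ vanishes exactly on a hyperplane, so $\delta$ preserves product vectors. By Lemma~\ref{lem:product} and $\dim\cK\ge4$, the space $\cK$ equals $P\otimes\Herm_2$ or $\Herm_2\otimes P$. Either space contains nonzero singular operators. This contradiction proves Theorem~\ref{thm:lower}.\hfill$\square$

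\vspace*{6pt}
Theorems~\ref{thm:twelve} and~\ref{thm:lower} together show that the minimum number of features is exactly twelve. The minimum is reached by Pauli operators on at most two qubits, so observables that couple all three qubits give no saving. In particular, no network fed with seven features can be correct on every pure state.

\subsection{Noise Tolerance}
\label{sec:noise}

We consider the states
\begin{equation}
\rho=(1-p)\ket\psi\langle\psi|+p\,\I/8,\qquad0\le p<1,
\label{eq:noise}
\end{equation}
and ask for the class of $\psi$ when $p$ is unknown. The noise multiplies every Pauli expectation value by $1-p$. Whether a \emph{homogeneous} polynomial in these values vanishes is therefore independent of $p$.

From the measured diagonal correlators, form
\[
\omega=f_{ABC},\qquad\mu=3(f_Af_{BC}+f_Bf_{AC}+f_Cf_{AB}),
\]
and the symmetric matrix
\begin{align*}
\hat G_{ii}&=\tfrac23\mu^2-6\omega^2f_i^2,\\
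\hat G_{ij}&=\mu\omega f_{ij}+3\omega^2f_if_j\quad(i\ne j).
\end{align*}
Put $D_A=f_{AB}f_C-f_{AC}f_B$, and define $D_B$ and $D_C$ cyclically.

\begin{theorem}
\label{thm:noise}
Let $\psi$ be drawn from the dataset of Sec.~\ref{sec:data}. Report W if $\det\hat G=0$. Otherwise declare qubit $i$ unentangled exactly when $D_i=0$, and report GHZ if no qubit is unentangled. With probability one, this rule gives the class of $\psi$ for every $p<1$.
\end{theorem}

\begin{proof}
The entries of $\hat G$ are homogeneous of degree four, and the $D_i$ are homogeneous of degree two. We may therefore set $p=0$. In the W ensemble $\mu=\omega$ by Eq.~\eqref{eq:wrel}, so $\hat G=\omega^2G$ is singular. The parameter manifold of every other ensemble contains $\ket{000}$. There $\hat G$ has diagonal entries $48$ and off-diagonal entries $12$, so it is invertible.

Finally, $D_A=c_{AB}f_C-c_{AC}f_B$ vanishes when $A$ is unentangled. It equals $\pm1$ when $A$ shares $(\ket{00}+\ket{11})/\sqrt2$ with one qubit and the third is in $\ket0$. So $D_A\ne0$ with probability one whenever $A$ belongs to the same random ket as another qubit. The same holds for $B$ and $C$.
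\end{proof}

The rules of Theorems~\ref{thm:diag} and~\ref{thm:noise} test exact equalities, as is appropriate for the exact feature values used in Ref.~\cite{singh}. If the features are known only to within $\epsilon$, each test can be given a threshold proportional to $\epsilon$. The polynomials are Lipschitz on the bounded set of feature values, so for fixed $p$ the error probability tends to zero with $\epsilon$.

The twelve features are stable under arbitrary noise. Let $\rho$ be any density matrix with $\|\rho-\ket\psi\langle\psi|\|_1\le\eta$. In operator norm, $T$ and $\bm a$ are bounded by one and change by at most $\eta$. Hence $N$ changes by at most $4\eta$, and by Weyl's inequality so does each $\nu_i$. The right-hand sides of Eq.~\eqref{eq:formulas}, evaluated on $\rho$, are thus within $8\eta$ of $\tau$ and the $C_{ij}^2$ of $\psi$. For the noise of Eq.~\eqref{eq:noise}, $N$ is merely multiplied by $(1-p)^2$. The test $\nu_1>\nu_2$ then identifies the GHZ class correctly for every $\psi$ and every $p<1$.

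\section{Conclusions}
\label{sec:concl}

Twelve fixed expectation values are necessary and sufficient to identify the SLOCC class of every pure three-qubit state. An optimal set consists of one Bloch vector and one two-qubit correlation matrix. It also gives the three-tangle and all pairwise concurrences, through formulas that are stable under noise. On the dataset of Ref.~\cite{singh}, explicit rules reach accuracy one with six diagonal features for SLOCC classification and with five for GME detection. Seven suffice under white noise of unknown strength.

Several questions remain. Our lower bound concerns observables that are fixed in advance, and it does not cover adaptive choices. We have not shown that five and six are optimal for the dataset. Nor have we determined how many features are needed when the whole W class is sampled and errors of probability zero are allowed. It would also be useful to extend the reflection argument to four qubits, where the classes come in continuous families.

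\begin{thebibliography}{99}
\bibitem{guhne} O. G\"uhne and G. T\'oth, Phys. Rep. {\bf 474}, 1 (2009).
\bibitem{lu} D. Lu \emph{et al.}, Phys. Rev. Lett. {\bf 116}, 230501 (2016).
\bibitem{carmeli1} C. Carmeli, T. Heinosaari, A. Karlsson, J. Schultz, and A. Toigo, \emph{Verifying the quantumness of bipartite correlations}, arXiv:1510.03240.
\bibitem{yu} N. Yu, \emph{Entanglement verification, with or without tomography}, arXiv:1802.02648.
\bibitem{singh} J. Singh, V. Gulati, K. Dorai, and Arvind, \emph{Entanglement classification of arbitrary three-qubit states via artificial neural networks}, arXiv:2411.11330.
\bibitem{gulati} V. Gulati, S. Siyanwal, Arvind, and K. Dorai, \emph{ANN-enhanced detection of multipartite entanglement in a three-qubit NMR quantum processor}, arXiv:2409.19739.
\bibitem{sun} Q. Sun, Y. Sun, Y. Hu, Y. Ma, R. Han, and N. Jiang, \emph{Towards sample efficient entanglement classification for 3 and 4 qubit systems: A tailored CNN-BiLSTM approach}, arXiv:2601.22562.
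\bibitem{garcia} A. Garc\'ia-Velo, R. Puebla, Y. Ban, E. Torrontegui, and M. Paraschiv, \emph{Low resource entanglement classification from neural network interpretability}, arXiv:2602.04366.
\bibitem{lajevardi} F. S. Lajevardi, A. Mani, and A. Fahim, \emph{Optimal classification of three-qubit entanglement with cascaded support vector machine}, arXiv:2602.15545.
\bibitem{dur} W. D\"ur, G. Vidal, and J. I. Cirac, Phys. Rev. A {\bf 62}, 062314 (2000).
\bibitem{wootters} S. Hill and W. K. Wootters, Phys. Rev. Lett. {\bf 78}, 5022 (1997); W. K. Wootters, \emph{ibid.} {\bf 80}, 2245 (1998).
\bibitem{ckw} V. Coffman, J. Kundu, and W. K. Wootters, Phys. Rev. A {\bf 61}, 052306 (2000).
\bibitem{devi} A. R. Usha Devi, Sudha, H. Akshata Shenoy, H. S. Karthik, and B. N. Karthik, \emph{Lorentz invariants of pure three-qubit states}, arXiv:2310.02900.
\bibitem{datta} C. Datta, S. Adhikari, A. Das, and P. Agrawal, \emph{Distinguishing different classes of entanglement of three-qubit pure states}, arXiv:1705.01377.
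\bibitem{nmr} A. Singh, H. Singh, K. Dorai, and Arvind, \emph{Experimental classification of entanglement in arbitrary three-qubit states on an NMR quantum information processor}, arXiv:1804.09320.
\bibitem{perez} F. T. B. P\'erez, B. Casas, I-C. Chen, S. Y. Chang, P. Schleich, and M. Cerezo, \emph{Optimal four-copy detection of the three-tangle and its fault-tolerant cost}, arXiv:2610.27260.
\bibitem{carmeli2} C. Carmeli, T. Heinosaari, J. Schultz, and A. Toigo, \emph{Probing quantum state space: does one have to learn everything to learn something?}, arXiv:1611.04388.
\bibitem{bandeira} A. S. Bandeira, J. Cahill, D. G. Mixon, and A. A. Nelson, Appl. Comput. Harmon. Anal. {\bf 37}, 106 (2014).
\bibitem{marcus} M. Marcus and B. N. Moyls, Pacific J. Math. {\bf 9}, 1215 (1959).
\bibitem{miyake} A. Miyake, Phys. Rev. A {\bf 67}, 012108 (2003).
\bibitem{sturmfels} B. Sturmfels and P. Zwiernik, \emph{Binary cumulant varieties}, arXiv:1103.0153.
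\bibitem{fulton} W. Fulton, \emph{Intersection Theory}, 2nd ed. (Springer, New York, 1998).
\bibitem{cheng} S. Cheng and M. J. W. Hall, \emph{Anisotropic invariance and the distribution of quantum correlations}, arXiv:1610.09302.
\bibitem{uskov} D. B. Uskov and P. M. Alsing, \emph{A, B, C of three-qubit entanglement: Three vectors to control it all}, arXiv:2309.04621.
\end{thebibliography}
\end{document}
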